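\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\def\BZ{\mathbb Z}
\def\BQ{\mathbb Q}
\def\A{\mathcal A}
\def\C{\mathcal C}
\def\G{\mathcal G}
\def\T{\mathcal T}
\def\Y{\mathcal Y}
\def\LL{\mathsf L}
\def\DD{\mathsf D}
\def\Az{\mathrm A_0}
\def\S{\Sigma}
\def\Ga{\Gamma}
\def\si{\sigma}
\def\la{\langle}
\def\ra{\rangle}
\def\tS{\widetilde\Sigma}
\def\tF{\widetilde F}
\def\tH{\widetilde H}
\def\tG{\widetilde\Gamma}
\def\tT{\widetilde{\mathcal T}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[One handle suffices]{One handle suffices: the Johnson homomorphism,
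Massey products and tree-level invariants of three-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Garoufalidis and Levine proved that every symplectic automorphism of a free
nilpotent group is induced by a homology cylinder, although in general it is
not induced by a surface diffeomorphism. We show that the cylinder can always
be built from a product with a single $1$-handle and a single $2$-handle, in
every positive genus and for every nilpotency class. This is optimal. More
generally, such cylinders exhaust the tree level of the Goussarov--Habiro
theory over the integers. It follows that a closed $3$-manifold whose first
homology has $d\ge1$ generators agrees at tree level, to any given order, with
a manifold of Heegaard genus at most $d+1$. For $d=2$ this bound cannot be
lowered.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{A brief summary}
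A diffeomorphism of a surface acts on the nilpotent quotients of the surface
group, and so does a homology cylinder. The realization theorem of
Garoufalidis and Levine \cite[Theorem 3]{GL} says that homology cylinders
induce every automorphism which respects the boundary, whereas diffeomorphisms
miss many of them. We ask how far from a product such a cylinder has to be,
the distance being measured by the number of handles. The answer does not
depend on the genus, on the nilpotency class or on the automorphism.
\begin{itemize}
\item[(a)] Every automorphism in the realization theorem is induced by a
cylinder with one $1$-handle and one $2$-handle (Theorem \ref{thm.real}).
\item[(b)] The Johnson homomorphism of the mapping class group reaches every
tree as soon as one handle of the surface is killed in homology. Killing one
curve is not enough (Theorem \ref{thm.john}).
\item[(c)] Cylinders with one handle account for the entire tree level of the
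Goussarov--Habiro theory, including the torsion which the Johnson homomorphism
does not see (Theorem \ref{thm.tree}).
\end{itemize}
For closed manifolds, (a) and (c) give bounds on the Heegaard genus needed to
realize Massey products and nilpotent quotients (Corollaries \ref{cor.closed}
and \ref{cor.massey}).

All three statements come from one observation. A single symplectic pair of
homology classes can be used over and over to assemble a tree, one vertex at a
time. The unwanted terms created along the way all involve that pair, and they
disappear when the corresponding handle is closed up.

Our results concern trees. We have not proved the analogue of (c) in which
graphs with loops are also taken into account; see Question \ref{q.loops}.

\subsection{History}
Johnson's first homomorphism is onto \cite{J1}, but Morita's traces show that
the higher ones are not \cite{Mo}. Many further obstructions are now known; see
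\cite{ES}, and \cite{NW} for recent work in the stable range. Garoufalidis and
Levine removed all obstructions by passing to homology cylinders. Their proof
uses bordism followed by surgery. Other realizations use string links
\cite{Hb} or claspers \cite{L1,L2,CST}. The theorem has been extended to the
acyclic closure of the free group by Sakasai \cite{Sa}, and to surfaces with
several boundary components by Song \cite{So}. For closed manifolds there are
related realization results in \cite{Tu,CGO}. As far as we know, none of these
constructions bounds the number of handles independently of the nilpotency
class.

The handle number of a sutured manifold is due to Goda \cite{Go}. Goda and
Sakasai \cite{GS} bound it from below using Alexander-type invariants of
homology cylinders. Theorem \ref{thm.real} shows that the action on a nilpotent
quotient never gives a lower bound larger than one.

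Two of our tools have close predecessors. Using auxiliary symplectic pairs to
write a tree as a bracket is a familiar device in the stable range, where
unused pairs are always available; see for instance \cite{CKV}. What is new in
Lemma \ref{lem.key} is that one pair serves in all degrees. Lemma
\ref{lem.knot} is a variant of a surgery formula of Kuno and Massuyeau
\cite{KM}, and we prove the form that we need.

\section{Statement of the results}

\subsection{Conventions}
Manifolds are compact, connected and oriented, and homology has integer
coefficients. The lower central series of a group $G$ is $G_1=G$,
$G_{n+1}=[G,G_n]$. We index everything as in \cite{GL}.

Let $\S=\S_{g,1}$ be the surface of genus $g$ with one boundary component. Put
$F=\pi_1(\S)$ and $H=H_1(\S)$, and let $\omega=\prod_i[x_i,y_i]\in F$ be the
boundary. The intersection form is written $x\cdot y$. Let $\Ga$ be the mapping
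class group of $\S$, let $\Ga[k]$ be the subgroup acting trivially on
$F/F_{k+1}$, and let $\T=\Ga[1]$ be the Torelli group.

For a free abelian group $A$, let $\LL(A)=\bigoplus\LL_n(A)$ be the free Lie
ring on $A$, and put
$$\DD_n(A)=\Ker\big(A\otimes\LL_n(A)\to\LL_{n+1}(A)\big).$$
We identify $\LL_n(H)$ with $F_n/F_{n+1}$. We identify
$x\otimes v\in H\otimes\LL_n(H)$ with the homomorphism $w\mapsto(x\cdot w)v$,
and with the derivation of $\LL(H)$ which extends it. The Johnson homomorphism
$\tau_k:\Ga[k]\to\DD_{k+1}(H)$ is given by $\tau_k(h)(w)=w^{-1}h(w)$.

Let $\A^t_k(A)$ be the abelian group generated by vertex-oriented
uni-trivalent trees with $k$ trivalent vertices and legs colored by $A$, modulo
AS, IHX and multilinearity. If $l$ is a leg of $T$, with color $c(l)$, then
rooting $T$ at $l$ gives a bracket $T_l\in\LL_{k+1}(A)$. Put
$$\eta:\A^t_k(A)\to\DD_{k+1}(A),\qquad \eta(T)=\sum_l c(l)\otimes T_l .$$
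This is the map $\Psi_k$ of \cite{GL}. It is an isomorphism over $\BQ$.

\subsection{Homology cylinders and realization}
A \emph{homology cylinder} over $\S$ is a $3$-manifold $M$ whose boundary is
the union of two copies $i^\pm(\S)$ of $\S$, where both $i^+$ and $i^-$ are
homology isomorphisms. We write $M\ast N$ for $M$ stacked below $N$. A mapping
class $f$ gives the cylinder $C_f=(\S\times I,\,i^-=\mathrm{id},\,i^+=f)$, and
$C_h\ast C_f=C_{hf}$.

Let $\Az(F/F_n)$ be the group of those automorphisms of $F/F_n$ which lift to
an endomorphism of $F$ fixing $\omega$ modulo $F_{n+1}$. By Stallings' theorem
\cite{St}, the maps $i^\pm$ induce isomorphisms on nilpotent quotients of
fundamental groups. This defines a homomorphism
$$M\longmapsto\si_n(M)=(i^-_*)^{-1}\circ i^+_*\in\Az(F/F_n),$$
which is onto by \cite[Theorem 3]{GL}.

The \emph{handle number} of $M$ is the least $m$ such that $M$ is obtained from
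a collar of $i^-(\S)$ by attaching $m$ handles of index $1$ and then $m$
handles of index $2$. It is zero exactly for the cylinders $C_f$. If it is one,
then $\pi_1(M)$ has a presentation with $2g+1$ generators and one relator.

\begin{theorem}\label{thm.real}
Let $g\ge1$ and $n\ge2$. Every element of $\Az(F/F_n)$ equals $\si_n(M)$ for
some homology cylinder $M$ of handle number at most one.
\end{theorem}

\begin{remark}
For every $g\ge1$ and $n\ge6$, the number one cannot be replaced by zero. If
$g\ge2$, then $\tau_3$ is not onto \cite{Mo}. If $g=1$, then $\T$ is generated
by the boundary twist and $\Ga[3]$ is trivial, while $\DD_5(H)$ has rank $3$.
\end{remark}

\subsection{The Johnson homomorphism}
The next theorem is a statement about the mapping class group alone.

\begin{theorem}\label{thm.john}
Let $g\ge2$, and let $\iota:H\to A$ be an epimorphism onto a free abelian
group, with kernel $K$.

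(i) If $K$ contains two classes with intersection number $1$, then
$$\iota_*\tau_k(\T_k)=\eta\big(\A^t_k(A)\big)\qquad\text{for all }k\ge1 .$$
This group is $\DD_{k+1}(A)$ if $k$ is odd, and contains $2\DD_{k+1}(A)$ if $k$
is even.

(ii) If $K$ has rank at most one, then $\iota_*\tau_k(\Ga[k])$ has infinite
index in $\DD_{k+1}(A)$ for every odd $k\ge3$.
\end{theorem}

\begin{remark}
Suppose that a $3$-manifold $M$ is cut along a surface and reglued by
$\phi\in\T_k$. By \cite[Theorem 7]{GL}, the tree part of $M-M_\phi$ is the
image of $\pm\tau_k(\phi)$ under the inclusion of the surface. Part (i) is a
converse. One fixed surface, for example a stabilized Heegaard surface,
produces every tree in every degree.
\end{remark}

\subsection{The tree level of finite type invariants}
We use the claspers, or $Y$-graphs, of Goussarov and Habiro \cite{Gu,Ha,GGP}.
The \emph{degree} of a clasper is its number of trivalent vertices. Surgery on
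connected claspers of degree at least $k$ generates \emph{$Y_k$-equivalence}.
Write
$$M\equiv_kM'$$
for the equivalence relation generated by surgery on connected claspers which
either have degree at least $k$ or contain a loop. Thus $\equiv_k$ retains
exactly the trees of degree less than $k$.

Surgery on a connected clasper with a loop does not change the homology
cobordism class \cite{L1}. Therefore $M\equiv_kM'$ implies that $M$ and $M'$
are related by $Y_k$-equivalences and homology cobordisms. In particular their
fundamental groups have isomorphic $k$th nilpotent quotients, and
$\si_k(M)=\si_k(M')$ in the case of cylinders.

\begin{theorem}\label{thm.tree}
Let $g\ge1$ and $k\ge1$. For every homology cylinder $N$ over $\S_{g,1}$ there
is a homology cylinder $M$ of handle number at most one with $M\equiv_kN$.
\end{theorem}

So the classes of handle number at most one are dense in the homology cobordism
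group of homology cylinders, for the topology defined by $Y_k$-equivalence. The
hypothesis $g\ge1$ is needed: for $g=0$ a cylinder with one handle is a ball,
and the Rochlin invariant is an obstruction.

\subsection{Closed manifolds and Massey products}

\begin{corollary}\label{cor.closed}
Let $M$ be a closed $3$-manifold such that $H_1(M)$ is generated by $d\ge1$
elements. For every $k$ there is a manifold $M'\equiv_kM$ of Heegaard genus at
most $d+1$.
\end{corollary}

Suppose that $M$ is closed and that a map from a free group to $\pi=\pi_1(M)$
induces an isomorphism on $\pi/\pi_n$. Then the Massey products of length $n$
define an element $\mu_n(M)\in\DD_n(H_1(M))$. It vanishes exactly when the map
also induces an isomorphism on $\pi/\pi_{n+1}$ \cite[Corollary 2.2]{GL}. The
following sharpens \cite[Theorem 4]{GL}.

\begin{corollary}\label{cor.massey}
Let $A$ be free abelian of rank $d\ge1$, and let $n\ge2$. Every element of
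$\DD_n(A)$ equals $\mu_n(M)$ for a closed manifold $M$ of Heegaard genus at
most $d+1$. For $d=2$, neither here nor in Corollary \ref{cor.closed} can $d+1$
be replaced by $d$.
\end{corollary}

\subsection{Plan of the proof}
Section \ref{sec.trees} contains the combinatorial lemma on trees and the proof
of Theorem \ref{thm.john}. In Section \ref{sec.real} we prove Theorem
\ref{thm.real} by group theory, with no use of claspers, of bordism or of the
surjectivity of $\si_n$. In Section \ref{sec.fti} we prove Theorem
\ref{thm.tree} and the corollaries. Theorem \ref{thm.tree}, together with
\cite[Theorem 3]{GL}, gives a second proof of Theorem \ref{thm.real}. Section
\ref{sec.que} lists what remains open.

\section{Trees and the Johnson homomorphism}\label{sec.trees}

\subsection{Preliminaries}
Fix $g\ge1$. Let $\tS$ be the boundary connected sum of $\S$ with a punctured
torus, and let $\alpha,\beta$ be the standard curves of that torus. Objects
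attached to $\tS$ carry a tilde. Thus
$$\tF=F*\la\alpha,\beta\ra,\qquad \tH=H\oplus\BZ a\oplus\BZ b,\qquad
a\cdot b=1,$$
where $a,b$ are the classes of $\alpha,\beta$. Let $p:\tH\to H$ be the
projection.

Trees colored by $\tH$ form a graded Lie ring, with bracket
\begin{equation}\label{eq.bracket}
[T,T']=\sum_{l,l'}\big(c(l)\cdot c(l')\big)\;T\cup_{l=l'}T' .
\end{equation}
Here $l$ runs over the legs of $T$, $l'$ runs over the legs of $T'$, and the
two legs are glued to form an edge. Up to sign, $\eta$ takes this bracket to
the commutator of derivations. The Johnson homomorphisms take commutators of
mapping classes to commutators of derivations \cite{Mo}. Since $\tS$ has genus
at least $2$, we have $\tau_1(\tT)=\Lambda^3\tH=\eta(\A^t_1(\tH))$ by
\cite{J1}. Let $\Y_k\subseteq\A^t_k(\tH)$ be spanned by the iterated brackets
of $k$ trees of degree one. It follows that
\begin{equation}\label{eq.image}
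\tau_k(\tT_k)=\eta(\Y_k).
\end{equation}

If $u$ is a bracket, regarded as a rooted tree, let $\la x,u\ra$ be the tree
obtained by coloring its root by $x$. We call $u$ \emph{simple} if it has the
form $[z_k,[z_{k-1},\dots,[z_1,z_0]\dots]]$ with $z_i\in H$. By AS and IHX, the
trees $\la x,u\ra$ with $x\in H$ and $u$ simple generate $\A^t(H)$.

The map $\eta$ is not onto over $\BZ$. For a bracket $u$ of length $j\ge2$, let
$u\odot u$ be the tree obtained by joining the roots of two copies of $u$, and
put
$$u^{[2]}=\sum_l c(l)\otimes(u\odot u)_l\in\DD_{2j-1}(H),$$
where $l$ runs over the legs of the first copy only. Then
$2u^{[2]}=\eta(u\odot u)$.

\begin{proposition}[Levine {\cite[Section 2]{L2}}]\label{prop.levine}
If $n$ is even, then $\eta:\A^t_{n-1}(H)\to\DD_n(H)$ is onto. If $n=2j-1$, then
its cokernel is isomorphic to $\LL_j(H)\otimes\BZ/2$, with $u^{[2]}$
corresponding to $u$. In particular the cokernel is generated by the elements
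$u^{[2]}$ with $u$ simple.
\end{proposition}

The symplectic form plays no role in this proposition, which holds for every
finitely generated free abelian group.

\subsection{Assembling a tree with one handle}
Let $\A(r,s)\subseteq\A^t(\tH)$ be spanned by the trees which have $r$ legs
colored $a$, have $s$ legs colored $b$, and have all other colors in $H$.

\begin{lemma}\label{lem.key}
Let $k\ge1$.

(i) If $u$ is a simple bracket of length $k+1$, then $\Y_k$ contains an element
of
$$\la b,u\ra+\sum_{r\ge1}\A(r,r+1).$$

(ii) If $T\in\A^t_k(H)$, then $\Y_k$ contains an element of
$$T+\sum_{r\ge1}\A(r,r).$$
\end{lemma}

\begin{proof}
Both statements are trivial for $k=1$. The classes $a$ and $b$ are orthogonal
to $H$. So the bracket \eqref{eq.bracket} of an element of $\A(r,s)$ with an
element of $\A(r',s')$ has two parts. The terms in which an $a$-leg is glued to
a $b$-leg lie in $\A(r+r'-1,s+s'-1)$. The terms in which two $H$-colored legs
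are glued lie in $\A(r+r',s+s')$.

Let $k\ge2$ and let $v$ be a simple bracket of length $k$. By induction on $k$,
there is an element
$$U=\la b,v\ra+U'\in\Y_{k-1},\qquad U'\in\sum_{r\ge1}\A(r,r+1).$$

For (i), write $u=[z,v]$, and bracket $U$ with the degree one tree
$\la b,[z,a]\ra\in\A(1,1)$. The tree $\la b,v\ra$ has no $a$-leg. So there is
exactly one way of gluing an $a$-leg to a $b$-leg between these two trees, and
it gives $\pm\la b,[z,v]\ra$. The other terms coming from $\la b,v\ra$ lie in
$\A(1,2)$. A summand of $U'$ in $\A(r,r+1)$ contributes to
$\A(r,r+1)+\A(r+1,r+2)$. This proves (i).

For (ii), we may assume that $T=\la x,[z,v]\ra$. Bracket $U$ with
$\la x,[z,a]\ra\in\A(1,0)$. Gluing its $a$-leg to the $b$-leg of $\la b,v\ra$
gives $\pm T$. The other terms coming from $\la b,v\ra$ lie in $\A(1,1)$. A
summand of $U'$ in $\A(r,r+1)$ contributes to $\A(r,r)+\A(r+1,r+1)$, where
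$r\ge1$. This proves (ii).
\end{proof}

The projection $p$ kills every tree with a leg colored $a$ or $b$. Hence
\eqref{eq.image} and Lemma \ref{lem.key}(ii) give
\begin{equation}\label{eq.onto}
p_*\tau_k(\tT_k)=\eta\big(\A^t_k(H)\big).
\end{equation}

\begin{proof}[Proof (of Theorem \ref{thm.john})]
(i) Two classes with intersection number $1$ are part of a symplectic basis. So
we may identify the surface of the theorem with $\tS$, in such a way that
$a,b\in K$. Then $\iota$ is the composite of $p$ with an epimorphism $H\to A$.
The claim follows from \eqref{eq.onto} and Proposition \ref{prop.levine}.

(ii) We work over $\BQ$, and identify $\DD_{k+1}$ with $\A^t_k$. It is enough
to treat the case $K=\BZ x$ with $x$ primitive. Morita's trace
$\Tr:\DD_{k+1}(H)\to S^kH$ is the abelianized trace of the Jacobian matrix of a
derivation. It vanishes on $\tau_k(\Ga[k])$ for $k\ge2$ \cite{Mo}. On a tree it
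is given by
$$\Tr(T)=\sum_{(l,l')}\big(c(l)\cdot c(l')\big)\,m(l,l').$$
The sum is over the ordered pairs of legs such that the path from $l$ to $l'$
contains every trivalent vertex. For such a pair
$T_l=\pm[z_1,[\dots,[z_k,c(l')]\dots]]$, and $m(l,l')=\pm z_1\cdots z_k$ with
the same sign. Note that $m(l',l)=(-1)^km(l,l')$.

Let $\xi$ be the linear form $w\mapsto x\cdot w$, and let $\lambda(T)$ be the
value of the polynomial $\Tr(T)$ at $\xi$. We claim that $\lambda(T)=0$ if $T$
has a leg $l_0$ colored $x$. Since $\xi(x)=0$, only the pairs containing $l_0$
can contribute. If there is such a pair $(l_0,l')$, then there are exactly two,
because $l'$ can be either of the two legs at the far end of the path. Each of
them contributes $\pm\prod_{l\ne l_0}\xi(c(l))$, and the two signs are opposite
by AS. The pairs $(l',l_0)$ cancel in the same way. This proves the claim, so
$\lambda$ factors through $\A^t_k(A)$.

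Since $g\ge2$, we can choose $y$ with $x\cdot y=1$, and $v,w$ orthogonal to $x$
and $y$ with $v\cdot w=1$. For $T=\la v,[y,[\dots,[y,w]\dots]]\ra$ of degree
$k$ we get $\lambda(T)=1-(-1)^k$. Thus, for odd $k\ge3$, $\lambda$ is a nonzero
linear form on $\DD_{k+1}(A)$ which vanishes on $\iota_*\tau_k(\Ga[k])$.
\end{proof}

\section{Realization results}\label{sec.real}

\subsection{Closing up a handle}
For a surface $S$ with one boundary component, let $\C(S)$ be the monoid of
homology cylinders over $S$ with $\si_2=1$. Given $N\in\C(\tS)$, attach a
$2$-handle along $i^-(\alpha)$ and another along $i^+(\beta)$, and call the
result $R(N)$. Compressing $\tS$ along $\alpha$ or $\beta$ replaces the
punctured torus by a disk, so both ends of $R(N)$ are copies of $\S$. The two
attaching curves represent $a$ and $b$ in $H_1(N)=\tH$. Therefore
$R(N)\in\C(\S)$.

For $f\in\tT$ put
$$M_f=R(C_f).$$
The union of $\tS\times I$ with the lower $2$-handle is $\S\times I$ with one
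$1$-handle attached. Hence $M_f$ has handle number at most one. Its fundamental
group is the quotient of $\tF$ by the normal closure of $\alpha$ and
$f(\beta)$, and $i^-_*$ is induced by the inclusion $F\subset\tF$. By
Stallings' theorem, for every $n$ there is a unique homomorphism
$$\rho_f:\tF\to F/F_n$$
which is the projection on $F$ and kills $\alpha$ and $f(\beta)$. It induces
$p$ on homology, and
\begin{equation}\label{eq.sigma}
\si_n(M_f)(x)=\rho_f(f(x))\qquad(x\in F).
\end{equation}

Suppose that $\phi\in\Az(F/F_{n+1})$ is the identity on $H$, and that
$\delta\in\Hom(H,\LL_n(H))$. We write $\phi+\delta$ for the automorphism
$x\mapsto\phi(x)\delta(x)$. For $n\ge2$, the kernel of
$\Az(F/F_{n+1})\to\Az(F/F_n)$ is $\DD_n(H)$ \cite[Proposition 2.5]{GL}. So the
elements of $\Az(F/F_{n+1})$ which agree with $\phi$ modulo $F_n$ are the
$\phi+\delta$ with $\delta\in\DD_n(H)$.

\subsection{Two variation formulas}
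The first formula will produce the image of $\eta$.

\begin{lemma}\label{lem.deep}
Let $n\ge2$, $f\in\tT$ and $h\in\tG[n-1]$. Then
$$\si_{n+1}(M_{hf})=\si_{n+1}(M_f)+p_*\tau_{n-1}(h).$$
\end{lemma}

\begin{proof}
Let $\rho=\rho_f:\tF\to F/F_{n+1}$. Let $\delta:\tH\to\LL_n(H)$ be the
homomorphism $\tau_{n-1}(h):\tH\to\LL_n(\tH)$ followed by $\LL_n(p)$. Its
restriction to $H$ is $p_*\tau_{n-1}(h)$, because $z\cdot w=p(z)\cdot w$ for
$z\in\tH$ and $w\in H$. Since $f$ acts trivially on homology,
$$\rho(hf(w))=\rho(f(w))\,\delta(w)\qquad(w\in\tF).$$
Let $\epsilon(w)$ be the exponent sum of $\beta$ in $w$, and put
$\rho'(w)=\rho(w)\,\delta(b)^{-\epsilon(w)}$. This is a homomorphism, since
$\delta(b)$ is central. It is the projection on $F$, and it kills $\alpha$. It
also kills $hf(\beta)$, since $\epsilon(hf(\beta))=1$. Hence $\rho'=\rho_{hf}$.
For $x\in F$ we have $\epsilon(hf(x))=0$, so that
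$\rho'(hf(x))=\rho(f(x))\,\delta(x)$. Now apply \eqref{eq.sigma}.
\end{proof}

The second formula will produce the elements $u^{[2]}$.

\begin{lemma}\label{lem.knot}
Let $M\in\C(\S)$, $\pi=\pi_1(M)$ and $j\ge2$. Let $K\subset M$ be a knot whose
homotopy class lies in $\pi_j$. Suppose that its image in
$\pi_j/\pi_{j+1}=\LL_j(H)$ is $\pm u$, where $u$ is a bracket. If $M'$ is
obtained by $\pm1$ surgery on $K$, then
$$\si_{2j}(M')=\si_{2j}(M)\pm u^{[2]} .$$
\end{lemma}

\begin{proof}
Join $K$ by an arc to a point of the circle $i^\pm(\partial\S)$ other than the
base point. Let $X$ be the complement of a regular neighborhood of $K$ and this
arc. Let $\mu$ be the meridian of $K$, and let $\lambda$ be the longitude which
is nullhomologous in $X$. Attaching a $2$-handle to $X$ along $\mu$ gives $M$,
and attaching one along $\mu\lambda^{\pm1}$ gives $M'$. The surface
$\partial X$ consists of the two copies of $\S$ and a punctured torus, joined by
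a pair of pants. So, for suitable base paths,
\begin{equation}\label{eq.boundary}
i^+(\omega)=i^-(\omega)\,[\mu,\lambda]^{\pm1}\qquad\text{in }\pi_1(X).
\end{equation}

We have $H_1(X)=H\oplus\BZ\mu$ and $H_2(X)=0$. Put $E=F*\la\mu\ra$. By
Stallings' theorem, $i^-$ and $\mu$ identify $\bar E=E/E_{2j+1}$ with the
corresponding quotient of $\pi_1(X)$. The inclusions of $X$ in $M$ and $M'$
induce retractions $r,r':\bar E\to F/F_{2j+1}$, with $r(\mu)=1$ and
$r'(\mu\lambda^{\pm1})=1$. We have $\si_{2j+1}(M)=r\circ i^+$ and
$\si_{2j+1}(M')=r'\circ i^+$.

Give the generators of $F$ weight $1$ and give $\mu$ weight $j$. Let
$W_m\subseteq\bar E$ be generated by the commutators of weight at least $m$. In
weights at most $2j$, the graded Lie ring $\bigoplus W_m/W_{m+1}$ is the free
Lie ring on $H\oplus\BZ\mu$, with these weights. Note that
$\Ker r\subseteq W_j$.

Write $\lambda=r(\lambda)\lambda'$. Then $\lambda'$ lies in $\Ker r$ and is
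nullhomologous, so
\begin{equation}\label{eq.lambda}
\lambda'\in[\Ker r,\bar E]\subseteq W_{j+1}.
\end{equation}
Thus $\lambda\in W_j$ has leading term $\pm u$, and $[\mu,\lambda]\in W_{2j}$
has leading term $\pm[\mu,u]$.

Put $\phi=\si_{2j+1}(M)$. For each generator $x$ of $F$ write
$i^+(x)=\phi(x)e(x)$, where $e(x)\in\Ker r$. Suppose that all the $e(x)$ lie in
$W_m$, where $j\le m\le2j-1$; this is true for $m=j$. Let $\bar e(x)$ be their
classes in $W_m/W_{m+1}$. These classes are killed by $\mu\mapsto0$ and have
weight less than $2j$, so they are linear in $\mu$. Now $\phi(\omega)=\omega$,
$\phi$ is the identity on $H$, and $m\ge2$. So the terms of weight $m+1$ in
\eqref{eq.boundary} give
\begin{equation}\label{eq.lead}
\sum_i\big([\bar e(x_i),y_i]+[x_i,\bar e(y_i)]\big)=
\begin{cases}0&\text{if }m<2j-1,\\ \pm[\mu,u]&\text{if }m=2j-1.\end{cases}
\end{equation}
The part of the free Lie ring which is linear in $\mu$ is the free module on
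$\mu$ over the tensor algebra of $H$. Hence the left side of \eqref{eq.lead}
determines all the $\bar e(x)$. If $m<2j-1$ they vanish, and we can increase
$m$. So we may take $m=2j-1$.

Regard $\bar e$ as an element of $H\otimes\LL(H\oplus\BZ\mu)$. The left side of
\eqref{eq.lead} is its image under the bracket. The bracket kills
$$\eta\la\mu,u\ra=\mu\otimes u+\sum_lc(l)\otimes\la\mu,u\ra_l ,$$
where $l$ runs over the legs of $u$. By the uniqueness just noted,
\begin{equation}\label{eq.e}
\bar e=\pm\sum_lc(l)\otimes\la\mu,u\ra_l .
\end{equation}

It remains to apply $r'$. Suppose that $r'(\mu)\in F_s$ with $1\le s<j$. Then
$r'(\lambda)\in F_{s+1}$ by \eqref{eq.lambda}, and so
$r'(\mu)=r'(\lambda)^{\mp1}\in F_{s+1}$. Therefore $r'(\mu)\in F_j$. It follows
that $r'(W_m)\subseteq F_m$ for all $m$, and that $r'(\mu)$ has leading term
$\pm u$. Finally, $r'(i^+(x))=\phi(x)\,r'(e(x))$. The last factor lies in
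$F_{2j-1}$, and its leading term is obtained by putting $\mu=\pm u$ in
\eqref{eq.e}. The result is $\pm u^{[2]}$.
\end{proof}

Surgery on an arbitrary knot may increase the handle number. The next lemma
places a suitable knot on the middle surface of $M_f$, where surgery only
changes $f$.

\begin{lemma}\label{lem.half}
Let $f\in\tT$, and let $u$ be a simple bracket of length $j\ge2$. Then there is
an $f'\in\tT$ with $\si_{2j}(M_{f'})=\si_{2j}(M_f)\pm u^{[2]}$.
\end{lemma}

\begin{proof}
By \eqref{eq.image} and Lemma \ref{lem.key}(i), there is a
$\psi\in\tT_{j-1}$ with
$$\tau_{j-1}(\psi)=\eta\big(\la b,u\ra+U'\big),\qquad
U'\in\sum_{r\ge1}\A(r,r+1).$$
Evaluate this homomorphism at $a$. The first tree gives $(b\cdot a)u=-u$. Each
tree of $U'$ gives brackets which still contain the letter $a$, and these are
killed by $p$.

Let $\gamma=\psi(\alpha)$, a simple closed curve on $\tS$. In $\tF$ we have
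$\gamma=\alpha w$, where $w\in\tF_j$ has leading term $\tau_{j-1}(\psi)(a)$.
Since $\alpha$ is trivial in $\pi=\pi_1(M_f)$, the knot
$K=\gamma\times\{\frac12\}\subset M_f$ represents an element of $\pi_j$ with
leading term $-u$.

Let $t_\alpha,t_\gamma$ be the Dehn twists, and put
$f'=t_\alpha^{-1}t_\gamma f$. Then $f'\in\tT$, because $\gamma$ is homologous
to $\alpha$. The cylinder $C_{f'}$ is diffeomorphic to $\tS\times I$ with
$i^-=t_\alpha$ and $i^+=t_\gamma f$. The twist $t_\alpha$ is supported in the
annulus along which the lower $2$-handle is attached, so it has no effect on
$R(C_{f'})$. Inserting $t_\gamma$ is an integral surgery on $K$. Thus $M_{f'}$
is obtained from $M_f$ by an integral surgery on the nullhomologous knot $K$.
Its coefficient is $\pm1$, because $M_{f'}$ is a homology cylinder. Now apply
Lemma \ref{lem.knot}.
\end{proof}

\subsection{Realization with one handle}

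\begin{proof}[Proof (of Theorem \ref{thm.real})]
Let $\phi\in\Az(F/F_n)$. The group $\Ga$ maps onto
$\Az(F/F_2)=\mathrm{Sp}(H)$, and stacking with a cylinder $C_s$, $s\in\Ga$,
does not change the handle number. So we may assume that $\phi$ is the identity
on $H$. Let $\phi_m\in\Az(F/F_m)$ be its reduction. We show, by induction on
$m\le n$, that $\si_m(M_f)=\phi_m$ for some $f\in\tT$. For $m=2$ we take $f=1$.

Suppose that $\si_m(M_f)=\phi_m$, where $2\le m<n$. Then
$$\phi_{m+1}=\si_{m+1}(M_f)+\delta,\qquad\delta\in\DD_m(H).$$
If $m=2j-1$, then by Proposition \ref{prop.levine} the element $\delta$ is
congruent, modulo the image of $\eta$, to a sum of elements $u^{[2]}$ with $u$
simple. Apply Lemma \ref{lem.half} once for each of them. The signs do not
matter, since $2u^{[2]}$ lies in the image of $\eta$. After this change of $f$
we have $\delta\in\eta(\A^t_{m-1}(H))$. If $m$ is even, this holds from the
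start.

By \eqref{eq.onto}, there is an $h\in\tT_{m-1}\subseteq\tG[m-1]$ with
$p_*\tau_{m-1}(h)=\delta$. By Lemma \ref{lem.deep},
$\si_{m+1}(M_{hf})=\phi_{m+1}$. This completes the induction.
\end{proof}

\section{Finite type invariants}\label{sec.fti}

\subsection{Claspers in a cylinder}
Let $S$ be a surface with one boundary component. Fix simple closed curves
which represent a symplectic basis of $H_1(S)$. For $S=\tS$, we take the curves
chosen for $\S$ together with $\alpha$ and $\beta$.

Let $T$ be a tree colored by basis elements. Choose a clasper of shape $T$ in
$S\times I$ whose leaves are copies of the corresponding curves, placed at
distinct heights and framed by $S$. We arrange that the rest of the clasper
lies above the lowest leaf. Let $S_T$ be the result of surgery on it. Put
$$Q_k(S)=\C(S)/\equiv_k,\qquad \G_k(S)=\Ker\big(Q_{k+1}(S)\to Q_k(S)\big).$$

\begin{proposition}[Goussarov, Habiro]\label{prop.clasper}
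(i) $Q_k(S)$ is a group, $Q_1(S)$ is trivial, and the groups $\G_k(S)$ form a
graded Lie ring under the commutator.

(ii) For $T$ of degree $k$, the class of $S_T$ in $\G_k(S)$ does not depend on
the order of the heights. With the usual orientation conventions, it defines a
homomorphism $\theta:\A^t_k(H_1(S))\to\G_k(S)$. This is onto for $k\ge2$.

(iii) $[\theta(T),\theta(T')]=\pm\theta([T,T'])$, with a sign which depends
only on the degrees.
\end{proposition}

This is the tree-level form of the description of the Lie ring of homology
cylinders in \cite{Gu} and \cite[Section 8.5]{Ha}. For the underlying calculus
see \cite{GGP,HM}, and for a recent account over $\BZ$ see \cite{FMS}. We
recall how the form above is obtained. The monoid $\C(S)/Y_k$ is a group,
trivial for $k=1$. The kernels of the maps $\C(S)/Y_{k+1}\to\C(S)/Y_k$ form a
graded Lie ring. Surgery maps the Lie ring of connected graphs with ordered
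legs onto it. In degree at least two the legs are colored by $H_1(S)$, while in
degree one their framings also matter. Exchanging two consecutive legs changes
a graph by the graph in which these legs are glued, multiplied by their
intersection number. Commutators are computed by the same rule. Now $Q_k(S)$ is
the quotient of $\C(S)/Y_k$ by the surgeries with loops, and these are the same
for every $k$. So $\G_k(S)$ is a quotient of the kernel of
$\C(S)/Y_{k+1}\to\C(S)/Y_k$ in which graphs with loops vanish. There the order
of the legs is irrelevant, and the bracket becomes \eqref{eq.bracket}.

We also need to know that degree one is accounted for by mapping classes.

\begin{lemma}\label{lem.one}
If $S$ has genus at least $2$, then every element of $\C(S)$ is
$Y_2$-equivalent to $C_f$ for some $f$ in the Torelli group of $S$.
\end{lemma}

\begin{proof}
By Massuyeau and Meilhan \cite{MM}, the Birman--Craggs homomorphism identifies
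the kernel of $\tau_1:\C(S)/Y_2\to\Lambda^3H_1(S)$ with the space $B_2$ of
Boolean polynomials of degree at most $2$. These are polynomials in symbols
$\bar v$, for $v\in H_1(S;\BZ/2)$, subject to
$\overline{v+w}=\bar v+\bar w+v\cdot w$. The Torelli group maps onto
$\Lambda^3H_1(S)$ \cite{J1}. The twist about the boundary of a genus one
subsurface with symplectic basis $v,w$ lies in the kernel of $\tau_1$, and maps
to $\bar v\bar w$ \cite{J2}.

It remains to see that these products span $B_2$. Their span is invariant under
the symplectic group. The pairs $(x_1,y_1)$ and $(x_1,y_1+z)$ show that it
contains $\bar x_1\bar y_1$, and $\bar x_1\bar z$ for every $z$ orthogonal to
$x_1$ and $y_1$. Taking $z=x_2$, $y_2$ and $x_2+y_2$, we obtain $\bar x_1$.
Hence the span contains every $\bar v$, and also
$1=\overline{x_1+y_1}+\bar x_1+\bar y_1$. So it contains all monomials of
degree at most $2$.
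\end{proof}

\subsection{The tree level with one handle}
For $B\in\C(\S)$, let $\widetilde B\in\C(\tS)$ be its extension by a product
over the punctured torus. The operation $R$ has the following properties, where
$N\in\C(\tS)$.
\begin{itemize}
\item[(R1)] $R$ preserves the relation $\equiv_k$.
\item[(R2)] $R(\widetilde B)=B$ and $R(\widetilde B\ast N)=B\ast R(N)$.
\item[(R3)] Suppose that $T$ has a leg colored $a$, and that the corresponding
leaf is the lowest one in $\tS_T$. Then $R(\tS_T\ast N)=R(N)$.
\end{itemize}
Property (R1) holds because a clasper in $N$ is a clasper in $R(N)$. In (R2),
the lower $2$-handle can be pushed up through the product part of
$\widetilde B$, and in $R(\widetilde B)$ it cancels against the upper one. In
(R3), the lowest leaf is parallel to the attaching circle of the lower
$2$-handle. It therefore bounds a disk which is compatible with its framing and
is disjoint from the rest of the clasper. Surgery on a tree clasper with such a
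leaf is trivial \cite{Ha,GGP}.

\begin{proof}[Proof (of Theorem \ref{thm.tree})]
After stacking with a cylinder $C_s$, $s\in\Ga$, we may assume that
$N\in\C(\S)$. We show, by induction on $k\ge2$, that $M_f\equiv_kN$ for some
$f\in\tT$. The case $k=1$ follows from the case $k=2$.

Since $\tS$ has genus at least $2$, Lemma \ref{lem.one} gives an $f\in\tT$ with
$C_f\equiv_2\widetilde N$. By (R1) and (R2), $M_f\equiv_2N$.

Suppose that $M_f\equiv_kN$, where $k\ge2$. By Proposition \ref{prop.clasper},
$$N\equiv_{k+1}B\ast M_f ,$$
where $B$ is a product of cylinders $\S_{T'}$ which represents $\theta(T)$, for
some $T\in\A^t_k(H)$. By Lemma \ref{lem.key}(ii), $\Y_k$ contains an element
$$\widetilde T=T_1+\dots+T_r+T,$$
where each $T_i$ is a tree which is colored by basis elements and has a leg
colored $a$. Signs have been absorbed by means of AS.

By Proposition \ref{prop.clasper}(iii), $\theta(\widetilde T)$ is a sum of
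iterated commutators of elements of $\G_1(\tS)$. By Lemma \ref{lem.one}, these
elements are represented by mapping classes. Hence $\theta(\widetilde T)$ is
represented by $C_h$ for some $h\in\tT_k$. That is,
$$C_h\equiv_{k+1}\tS_{T_1}\ast\dots\ast\tS_{T_r}\ast\widetilde B .$$
By Proposition \ref{prop.clasper}(ii), we may take the lowest leaf in each
$\tS_{T_i}$ to be a copy of $\alpha$. Stack both sides below $C_f$ and apply
$R$. By (R3), the factor $\tS_{T_1}$ can be removed. Then $\tS_{T_2}$ is at the
bottom and can be removed in turn, and so on. Using (R1) and (R2), we obtain
$$M_{hf}\equiv_{k+1}R(\widetilde B\ast C_f)=B\ast M_f\equiv_{k+1}N .\qedhere$$
\end{proof}

\subsection{Closed manifolds}
A homology cylinder over $\S_{d,1}$ gives one over the closed surface of genus
$d$, by filling in the side with $D^2\times I$. Suppose that the cylinder has
handle number at most one. Gluing handlebodies to its two ends then produces a
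manifold of Heegaard genus at most $d+1$.

\begin{proof}[Proof (of Corollary \ref{cor.closed})]
We first write $M$ as the union of two handlebodies of genus $d$ and a homology
cylinder. The linear algebra is standard; compare \cite{BJP}.

Choose a Heegaard surface $S$ for $M$, of genus $g\ge d$. Let
$L,L'\subset H_1(S)$ be the Lagrangians killed by the two handlebodies. The
intersection pairing $L\times L'\to\BZ$ is a presentation matrix of $H_1(M)$.
By the Smith normal form, there are classes $a_i\in L$ and $b_i\in L'$, for
$1\le i\le g-d$, with $a_i\cdot b_j=\delta_{ij}$. Let $P$ be the orthogonal
complement of their span. Then
$$L=\la a_i\ra\oplus(L\cap P),\qquad L'=\la b_i\ra\oplus(L'\cap P).$$
The triple $(P,L\cap P,L'\cap P)$ comes from some Heegaard splitting of genus
$d$. The $(g-d)$-fold stabilization of that splitting has a triple isomorphic
to $(H_1(S),L,L')$.

Every symplectic automorphism which preserves the Lagrangian of a handlebody is
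induced by a diffeomorphism of the handlebody \cite{Bi}. It follows that $M$ is
obtained from the stabilized splitting by regluing with an element $f$ of the
Torelli group. We may assume that $f$ is the identity on a disk. Closing up the
$g-d$ stabilizing handles of $C_f$ gives a cylinder
$N=R^{g-d}(C_f)\in\C(\S_{d,1})$. By construction, $M$ is obtained from $N$ by
filling in the side and gluing on two handlebodies of genus $d$.

Now replace $N$ by the cylinder given by Theorem \ref{thm.tree}.
\end{proof}

\begin{proof}[Proof (of Corollary \ref{cor.massey})]
Fix an element of $\DD_n(A)$. The proof of \cite[Theorem 4]{GL} constructs a
$\phi\in\Az(F/F_{n+1})$, in genus $d$, with the following property. If $N$ is
any homology cylinder with $\si_{n+1}(N)=\phi$, then attaching two standard
handlebodies to $N$ gives a closed manifold whose invariant $\mu_n$ is the
given element. By Theorem \ref{thm.real}, we can choose $N$ of handle number at
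most one. This proves the first statement.

Now let $d=2$. The hyperelliptic involution of a genus two Heegaard surface
extends over both handlebodies. So a manifold $M'$ of Heegaard genus two has an
orientation-preserving diffeomorphism which acts as $-1$ on $H_1(M')$. Suppose
that $\mu_n(M')$ is defined. Massey products are natural, so
$\mu_n(M')=(-1)^{n+1}\mu_n(M')$. Hence $\mu_n(M')=0$ when $n$ is even. On the
other hand, by Witt's formula, $\DD_8(\BZ^2)$ has rank $2\cdot30-56=4$. None of
its nonzero elements is realized in genus two.

Finally, let $M$ realize such an element, and put $\pi=\pi_1(M)$. Then
$\pi/\pi_8$ is free nilpotent of rank two, but $\pi/\pi_9$ is a proper quotient
of the free nilpotent group of class $8$. We have just seen that this does not
happen in Heegaard genus two. So no manifold of Heegaard genus at most two is
$\equiv_9$-equivalent to $M$.
\end{proof}

\section{Questions}\label{sec.que}

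The natural strengthening of Theorem \ref{thm.tree} would keep the loops.

\begin{question}\label{q.loops}
Let $g\ge2$. Is every homology cylinder over $\S_{g,1}$, for every $k$,
$Y_k$-equivalent to one of handle number at most one?
\end{question}

Our argument does not decide this. When loops are kept, moving an $a$-leaf
below a $b$-leaf creates a graph with a loop. So the extra terms in Lemma
\ref{lem.key} no longer disappear when the handle is closed up, and we do not
know whether all graphs with loops can be produced in this way.

Theorem \ref{thm.john} does not cover isotropic kernels of higher rank.

\begin{question}
For which isotropic subgroups $K\subset H$ of rank at least two is
$\iota_*\tau_k$ onto over $\BQ$ for every $k$?
\end{question}

The cylinder in Theorem \ref{thm.real} depends on $n$, and we make no claim
about the inverse limit.

\begin{question}
Which automorphisms of the nilpotent completion of $F$ are induced by homology
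cylinders of a given handle number?
\end{question}

\begin{thebibliography}{CGO}

\bibitem[Bi]{Bi} J. Birman, \emph{On the equivalence of Heegaard splittings of
closed, orientable 3-manifolds}, in: Knots, groups, and 3-manifolds, Ann. of
Math. Studies 84 (1975), 137--164.

\bibitem[BJP]{BJP} J. Birman, D. Johnson and A. Putman, \emph{Symplectic
Heegaard splittings and linked abelian groups}, Adv. Stud. Pure Math. 52
(2008), 135--220.

\bibitem[CGO]{CGO} T. Cochran, A. Gerges and K. Orr, \emph{Dehn surgery
equivalence relations on 3-manifolds}, Math. Proc. Cambridge Philos. Soc. 131
(2001), 97--127.

\bibitem[CKV]{CKV} J. Conant, M. Kassabov and K. Vogtmann, \emph{Hairy graphs
and the unstable homology of $\mathrm{Mod}(g,s)$, $\mathrm{Out}(F_n)$ and
$\mathrm{Aut}(F_n)$}, J. Topol. 6 (2013), 119--153.

\bibitem[CST]{CST} J. Conant, R. Schneiderman and P. Teichner, \emph{Geometric
filtrations of string links and homology cylinders}, Quantum Topol. 7 (2016),
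281--328.

\bibitem[ES]{ES} N. Enomoto and T. Satoh, \emph{New series in the Johnson
cokernels of the mapping class groups of surfaces}, Algebr. Geom. Topol. 14
(2014), 627--669.

\bibitem[FMS]{FMS} Q. Faes, G. Massuyeau and M. Sato, \emph{On the
Sp-structure of the torsion of the Lie algebra of homology cylinders},
arXiv:2609.26409.

\bibitem[GGP]{GGP} S. Garoufalidis, M. Goussarov and M. Polyak, \emph{Calculus
of clovers and finite type invariants of 3-manifolds}, Geom. Topol. 5 (2001),
75--108.

\bibitem[GL]{GL} S. Garoufalidis and J. Levine, \emph{Tree-level invariants of
three-manifolds, Massey products and the Johnson homomorphism}, Proc. Sympos.
Pure Math. 73 (2005), 173--203; arXiv:math/9904106.

\bibitem[Go]{Go} H. Goda, \emph{Heegaard splitting for sutured manifolds and
Murasugi sum}, Osaka J. Math. 29 (1992), 21--40.

\bibitem[GS]{GS} H. Goda and T. Sakasai, \emph{Homology cylinders and sutured
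manifolds for homologically fibered knots}, Tokyo J. Math. 36 (2013), 85--111.

\bibitem[Gu]{Gu} M. Goussarov, \emph{Finite type invariants and
$n$-equivalence of 3-manifolds}, C. R. Acad. Sci. Paris S\'er. I Math. 329
(1999), 517--522.

\bibitem[Hb]{Hb} N. Habegger, \emph{Milnor, Johnson, and tree level
perturbative invariants}, preprint, 2000.

\bibitem[Ha]{Ha} K. Habiro, \emph{Claspers and finite type invariants of
links}, Geom. Topol. 4 (2000), 1--83.

\bibitem[HM]{HM} K. Habiro and G. Massuyeau, \emph{From mapping class groups to
monoids of homology cobordisms: a survey}, in: Handbook of Teichm\"uller theory
III, Eur. Math. Soc. (2012), 465--529.

\bibitem[J1]{J1} D. Johnson, \emph{An abelian quotient of the mapping class
group $\mathcal I_g$}, Math. Ann. 249 (1980), 225--242.

\bibitem[J2]{J2} D. Johnson, \emph{Quadratic forms and the Birman--Craggs
homomorphisms}, Trans. Amer. Math. Soc. 261 (1980), 235--254.

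\bibitem[KM]{KM} Y. Kuno and G. Massuyeau, \emph{Generalized Dehn twists on
surfaces and homology cylinders}, Algebr. Geom. Topol. 21 (2021), 697--754.

\bibitem[L1]{L1} J. Levine, \emph{Homology cylinders: an enlargement of the
mapping class group}, Algebr. Geom. Topol. 1 (2001), 243--270; Addendum and
correction, ibid. 2 (2002), 1197--1204.

\bibitem[L2]{L2} J. Levine, \emph{Labeled binary planar trees and quasi-Lie
algebras}, Algebr. Geom. Topol. 6 (2006), 935--948.

\bibitem[MM]{MM} G. Massuyeau and J.-B. Meilhan, \emph{Characterization of
$Y_2$-equivalence for homology cylinders}, J. Knot Theory Ramifications 12
(2003), 493--522.

\bibitem[Mo]{Mo} S. Morita, \emph{Abelian quotients of subgroups of the mapping
class group of surfaces}, Duke Math. J. 70 (1993), 699--726.

\bibitem[NW]{NW} F. Naef and T. Willwacher, \emph{The Johnson homomorphism,
embedding calculus and graph complexes}, arXiv:2602.09915.

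\bibitem[Sa]{Sa} T. Sakasai, \emph{Homology cylinders and the acyclic closure
of a free group}, Algebr. Geom. Topol. 6 (2006), 603--631.

\bibitem[So]{So} M. Song, \emph{Homology cobordism group of homology cylinders
and invariants related to lower central series}, arXiv:2012.13165.

\bibitem[St]{St} J. Stallings, \emph{Homology and central series of groups},
J. Algebra 2 (1965), 170--181.

\bibitem[Tu]{Tu} V. Turaev, \emph{Nilpotent homotopy types of closed
3-manifolds}, in: Topology (Leningrad, 1982), Lecture Notes in Math. 1060
(1984), 355--366.

\end{thebibliography}

\end{document}
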